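# Exact Capacity Exponents of Cellular Networks: Uplink, Downlink and Base Station Cooperation

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much traffic can a large cellular network carry when its bandwidth, area, number of base stations and array size all grow with the number of users? We determine the downlink and uplink capacity exponents in the model of Gómez-Cuba, Erkip, Rangan and González-Castaño, for typical fixed channel phases, all scaling parameters and every path loss exponent $\alpha>2$. This closes the polynomial uplink gap left in their work. It also answers their question about base station cooperation: an unlimited backhaul changes neither exponent. Their downlink formula turns out to be correct only for bounded arrays or sufficiently small bandwidth. Elsewhere it exceeds the capacity by a power of the network size, for every choice of phases. For $\alpha<4$ the uplink has an additional regime, in which users beamform jointly towards the base station. The matching converse averages the cut-set bound over random cuts.

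## I. Introduction

Wider bands, larger arrays and denser base stations (BSs) all add signal dimensions to a cellular network. These dimensions are useful only if enough power can be carried between each BS and its users. Two questions follow. What rate is possible when users may cooperate in any way? Does it help to let the BSs cooperate too?

Gómez-Cuba, Erkip, Rangan and González-Castaño [1] studied a network with $n$ users, bandwidth $n^\psi$, area $n^\nu$, and $n^\beta$ BSs with $n^\gamma$ antennas each. Their main theorem gives the downlink capacity per user as

$$n^{\beta+\gamma-1+\min(\psi,(1-\nu)\alpha/2)}. \tag{1}$$

For the uplink they give (1) as a lower bound, and an upper bound that is larger by a factor $n^{1-\beta-\gamma}$. They leave BS cooperation open.

Theorem 4 below gives both exponents over the whole parameter range. Our findings are as follows.

- *The uplink gap is closed.* Even for single-antenna BSs, the exponent can lie strictly between the two bounds of [1]. For $\gamma=0$ it equals
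$$\beta-1+\min\Big(\psi,\ (1-\nu)\frac\alpha2+\Big(1-\frac\alpha4\Big)^+(1-\beta)\Big).$$
- *The downlink formula needs a correction.* Expression (1) has the right exponent if and only if $\gamma=0$ or $\psi\le(1-\nu-\gamma)\alpha/2$. For example, take $\alpha=4$, $\nu=1$, $\psi=0$ and $\beta=\gamma=1/2$. Then (1) is constant, whereas the capacity per user is $n^{-2/5+o(1)}$ in the downlink and $n^{-1/3+o(1)}$ in the uplink.
- *BS cooperation does not change the exponents.* Neither do full-duplex operation and $O(n)$ dedicated relays. Our converse allows all three, and our protocols use none of them.

### A. Relation to Prior Work

Capacity scaling was introduced by Gupta and Kumar [2]. Hierarchical cooperation is due to Özgür, Lévêque and Tse [3]. Özgür, Johari, Tse and Lévêque [4] combined it with multi-hop and found the ad hoc exponent at every SNR. The function $\Phi$ below is their throughput, and our division of a cut into dimension-limited and power-limited parts follows their converse. Niesen, Gupta and Shah [5], [6] treated slow fading and general traffic. Appendix A adapts these schemes, with proofs, because we need them with fixed phases and inter-cell interference.

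Shin *et al.* [7] found the exponent for user-to-user traffic assisted by multi-antenna BSs. Their arrays occupy a fixed fraction of the cell, and their BS power grows with the cell population. In [1], and here, an array has a single location and constant power, and all traffic must pass through it.

Beamforming towards a collector was used by El Gamal [8] and by Zheng and Barton [9]. Distributing quantized precoded symbols is a known technique for limited-backhaul downlinks [10]. The closest precursor of our uplink result is the analysis of the Gaussian diamond network by Niesen and Diggavi [11]. They found a regime governed by the geometric mean of two cut values, and proved the converse by moving some relays to the destination side. We apply that idea to whole clusters of users, sampled with probabilities that depend on their distance from the BS. We evaluate the resulting cuts with the estimator of Horvitz and Thompson [12].

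### B. Paper Organization

Section II gives the model and Section III the converse. Section IV describes two protocols. Section V states their rates and the capacity exponents. Section VI compares the result with [1], and Section VII concludes. The protocols are analyzed in the appendices.

## II. Network and Channel Models

### A. Network Model

The network is a connected union of $m=\Theta(n^\beta)$ cells of a regular hexagonal tiling, with total area $A=\Theta(n^\nu)$. Each cell has at its center a BS with $\ell=\Theta(n^\gamma)$ antennas. There are $n$ single-antenna users, placed independently and uniformly. The bandwidth is $W=\Theta(n^\psi)$. As in [1],

$$\psi\ge0,\qquad \nu,\beta\in[0,1],\qquad 0\le\gamma\le1-\beta.$$

We write $N=n/m$, so that $\ell=O(N)$.

We measure distances in units of $\sqrt{A/n}$. The user density is then $1$, and the cell radius is $r_c=\Theta(\sqrt N)$. There may also be $O(n)$ single-antenna relays at fixed positions, separated from one another and from the BSs by a constant distance. Users and relays are called *nodes*. Nodes and BSs are called *devices*.

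For a realization of the network, $C_{\rm DL}(n)$ is the supremum of the rates, in bits per second, at which all users can reliably and simultaneously receive independent messages from their BSs. The uplink capacity $C_{\rm UL}(n)$ is defined in the same way. We call $T$ the *cell throughput* when the rate per user is $WT/N$.

### B. Channel Model

The gain between antennas of two devices at distance $d$ is $d^{-\alpha/2}e^{j\theta}$, with $\alpha>2$. Each receive antenna has independent $\mathcal{CN}(0,1)$ noise. A transmit power $P$ and a noise density $N_0$ give each device the average power constraint

$$s=\frac{P}{N_0W}\Big(\frac nA\Big)^{\alpha/2}=\Theta(n^\sigma),\qquad \sigma:=(1-\nu)\frac\alpha2-\psi,$$

per channel use. Using different constant powers for BSs, relays and users does not affect any exponent.

The phases are fixed in time and known to all devices. In [1] they are arbitrary, subject to full rank. Full rank alone does not determine the exponent (Section VI-C), so we consider typical phases: they are drawn once, independently and uniformly. With probability one this gives an instance of the model of [1].

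We write $f\lesssim g$ for $f\le n^{o(1)}g$, uniformly over the devices and scales under consideration. "With high probability" (w.h.p.) refers to positions and phases. Logarithms are natural, and $L=\lceil\log^2n\rceil$.

### C. Typical Realizations

Split each cell into three rhombi, called *sectors*, with the BS at their common corner. Repeatedly quartering a sector gives rhombi of side $2^{-j}r_c$, $j\ge0$, called *tiles*.

**Lemma 1.** *W.h.p. the following hold.*

*(a) Every unit disc contains at most $L$ devices, and any two devices are at least $1/n$ apart.*

*(b) At most $n/4$ users have another device within distance $1/L$.*

*(c) Every tile of side $t\ge\log n$ contains $\Theta(t^2)$ users.*

*Proof.* The occupancy bounds follow from the Chernoff bound and a union bound over $O(n)$ unit squares and tiles. The expected number of pairs closer than $1/n$ is $O(1/n)$. The expected number of users counted in (b) is $O(n/L^2)$. Markov's inequality gives the remaining claims. ∎

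We use two inequalities of Tropp [13, Thms. 1.5 and 1.1].

- Let $\mathbf B_k$ be fixed $d_1\times d_2$ matrices and $\varepsilon_k$ independent uniform signs. Put $v=\max(\|\sum\mathbf B_k\mathbf B_k^*\|,\|\sum\mathbf B_k^*\mathbf B_k\|)$. Then $\Pr(\|\sum\varepsilon_k\mathbf B_k\|\ge x)\le(d_1+d_2)e^{-x^2/(2v)}$.
- Let $\mathbf X_k$ be independent $J\times J$ matrices with $0\preceq\mathbf X_k\preceq R\mathbf I$ and $\sum\mathbb E\mathbf X_k\succeq a\mathbf I$. Then $\Pr(\lambda_{\min}(\sum\mathbf X_k)\le a/2)\le Je^{-a/(8R)}$.

**Lemma 2.** *Fix the positions. Each of the following holds with probability $1-n^{-\omega(1)}$.*

*(a) Let $\mathbf G$ be the network channel matrix with a prescribed set of entries replaced by zero. Then $\|\mathbf G\|^2$ is at most $L$ times the largest squared norm of a row or column of $\mathbf G$.*

*(b) Let $\mathbf G$ be a prescribed $J\times\mu$ submatrix of the channel matrix or its adjoint, with $J\le\max(1,\mu/L)$. Suppose all its distances lie in $[d/c,cd]$ for a constant $c$. Then $\mathbf G\mathbf G^*\succeq\frac12\mu(cd)^{-\alpha}\mathbf I$.*

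*Proof.* Multiplying the entries by independent signs does not change their joint law. So (a) follows from the first inequality, with one summand per entry and $x^2=Lv$. Part (b) is immediate if $J=1$. Otherwise apply the second inequality to the outer products of the columns, with $R=J(d/c)^{-\alpha}$ and $a=\mu(cd)^{-\alpha}$. ∎

We apply Lemma 2 only to polynomially many matrices, all selected from the positions. We therefore assume from now on that the conclusions of both lemmas hold.

## III. Upper Bound to Capacity Scaling

For $K\ge1$ define

$$\Phi(K)=\max_{1\le d\le\sqrt K}\ d\sqrt K\,\min(1,sd^{2-\alpha}). \tag{2}$$

This is the order of the throughput of an ad hoc network of $K$ users [4]. The function is continuous and nondecreasing, and

$$\min(K,sK^{2-\alpha/2})\le\Phi(K)\le K,\qquad \Phi(xK)\le x\Phi(K)\quad(x\ge1). \tag{3}$$

For the last inequality, replace a maximizer $d$ for $xK$ by $\max(1,d/\sqrt x)$.

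Put $\Lambda=sN^{2-\alpha/2}$. This is the order of the power received when $N$ users at distance $\sqrt N$ beamform coherently. Define

$$\begin{aligned}
T_{\rm DL}&=\max_{1\le K\le\ell}\min\big(\Phi(K),\ s\ell K^{-\alpha/2}\big),\\
T_1&=\max_{1\le K\le\ell}\min\big(\Phi(K),\ s\ell K^{1-\alpha/2}\big),\\
T_2&=\min\big(\ell,\ \Lambda,\ \sqrt{\Lambda\Phi(\ell)}\big),\\
T_{\rm UL}&=\max(T_1,T_2).
\end{aligned} \tag{4}$$

Each of these quantities is within a constant factor of a power of $n$.

**Theorem 1.** *W.h.p.,*

$$C_{\rm DL}(n)\lesssim\frac WN T_{\rm DL},\qquad C_{\rm UL}(n)\lesssim\frac WN T_{\rm UL}.$$

*This holds even if relays are present, all devices are full duplex, and the BSs share all their messages and signals.*

*Proof.* Merge the BSs into one terminal, keeping their individual power constraints. Let $T$ be an achievable cell throughput.

We use the cut-set bound [14, Thm. 15.10.1]. Up to an arbitrarily small slack, it provides one joint input distribution that obeys the power constraints and has the following property. For every cut, the total rate across it is at most $I(\mathbf x_{\rm t};\mathbf y\mid\mathbf x_{\rm r})$. Here $\mathbf x_{\rm t}$ and $\mathbf x_{\rm r}$ are the inputs on the transmitting and receiving sides, and $\mathbf y$ is the output on the receiving side. Step 5 relies on the same distribution serving all cuts.

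**Step 1: evaluating a cut.** Suppose that $\mathbf y=\mathbf v+\mathbf u+\mathbf f+\mathbf z$, where $\mathbf z$ is the noise and the other terms are functions of the inputs. Suppose also that $\mathbf f$ depends only on $\mathbf x_{\rm r}$, and that $\mathbf v$ lies in a fixed subspace of dimension $J$, with orthogonal projection $\Pi$. Then

$$\begin{aligned}
I(\mathbf x_{\rm t};\mathbf y\mid\mathbf x_{\rm r})
&\le h(\Pi\mathbf y)+h\big(\Pi^\perp(\mathbf u+\mathbf z)\big)-h(\mathbf z)\\
&\le J\log\big(1+\mathbb E\|\mathbf y-\mathbf z\|^2\big)+\mathbb E\|\mathbf u\|^2\\
&\lesssim J+\mathbb E\|\mathbf u\|^2.
\end{aligned} \tag{5}$$

The second line uses the Gaussian entropy bound and $\log\det(\mathbf I+\mathbf Q)\le\operatorname{tr}\mathbf Q$. The third holds because all gains are polynomially bounded, by Lemma 1(a).

Cutting off the $m\ell$ BS antennas gives $T\lesssim\ell$ in both directions.

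For the other cuts we divide the links into $O(\log^2n)$ families. A family with matrix $\mathbf G$ can be *charged* in either of two ways.

- If it is put in $\mathbf v$, its charge is its number of transmit antennas or its number of receive antennas.
- If it is put in $\mathbf u$, its charge is its received power. This is at most $s\|\mathbf G\|^2$ times its number of transmitting devices.

By (5) and Cauchy–Schwarz, the cut value is $\lesssim$ the sum of the charges.

**Step 2: a core around the BSs.** Join two devices if they are closer than $1/L$, and call the connected components *clumps*. A connected set of $L+1$ devices would lie in a unit disc. Hence each clump has at most $L$ devices and diameter less than $1$. Our cuts will not split clumps, so every crossing link has length at least $1/L$.

Fix $K\in[1,\ell]$ and put $r=\sqrt K/L$. Let $D(x)$ be the distance from $x$ to the nearest BS. The *core* $S$ is the union of the clumps that contain a device with $D\le r$. Thus $D\le r+1$ on $S$, and $D>r$ off $S$. The core contains $\lesssim mK$ nodes.

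The expected number of users with $D\le r$ is at most $\pi r^2m=o(n)$. By Markov's inequality and Lemma 1(b), w.h.p. at least $n/2$ users lie outside $S$. So a rate of at least $mT/2$ per channel use crosses between $S$ and its complement.

A link has *class* $d=2^jr$, $j\in\mathbb Z$, if its length lies in $(d/2,d]$. Only $O(\log n)$ classes occur, all with $d\ge1/L$. A disc of radius $d$ contains $\lesssim d^2$ nodes. It also contains $O(1+d^2/N)$ BSs, and hence $O(\ell+d^2)$ BS antennas. By Lemma 2(a), a family of class $d$ satisfies

$$\|\mathbf G\|^2\lesssim
\begin{cases}d^{2-\alpha}&\text{if all its links join nodes},\\ (\ell+d^2)d^{-\alpha}&\text{in general.}\end{cases} \tag{6}$$

Call a link between $S$ and its complement *short* if its class is $d\le r$, and *long* otherwise. Both ends of a short link are nodes with $|D-r|\le d+1$. There are $\lesssim md\sqrt K$ such nodes. In either direction, the charge of a short class is therefore

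$$\lesssim md\sqrt K\min(1,sd^{2-\alpha})\lesssim m\Phi(K). \tag{7}$$

**Step 3: long links.** In the downlink, a class of long links leaving the BSs delivers power

$$\lesssim ms(\ell+d^2)d^{-\alpha}\lesssim ms\ell K^{-\alpha/2},$$

because $d^2\gtrsim K$ and $K\le\ell$. A class leaving the core nodes is charged $\lesssim mK\min(1,sK^{1-\alpha/2})\le m\Phi(K)$. Hence in the downlink

$$T\lesssim\Phi(K)+s\ell K^{-\alpha/2}. \tag{8}$$

In the uplink, a long class $d$ has $\lesssim m\min(d^2,N)$ transmitters. Its received power is

$$\lesssim ms\min(d^2,N)(\ell+d^2)d^{-\alpha}\lesssim m\big(s\ell K^{1-\alpha/2}+\Lambda\big).$$

Indeed, the term containing $\ell$ is at most $ms\ell d^{2-\alpha}$. The other term is monotone for $d^2\le N$ and decreasing afterwards, so it is $\lesssim m(sK^{2-\alpha/2}+\Lambda)$. Hence in the uplink

$$T\lesssim\Phi(K)+s\ell K^{1-\alpha/2}+\Lambda. \tag{9}$$

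**Step 4: choosing $K$.** Let $g(K)$ be either $s\ell K^{-\alpha/2}$ or $s\ell K^{1-\alpha/2}$. It is decreasing, and $g(1)\ge\Phi(1)$. If $g(K)=\Phi(K)$ for some $K\in[1,\ell]$, choose that $K$. The common value is then the corresponding maximum in (4). Otherwise $\Phi(\ell)<g(\ell)\le s\ell^{2-\alpha/2}$. Then (3) forces $\Phi(\ell)=\ell$, so the maximum is $\ell$ and the bound $T\lesssim\ell$ applies.

This proves the downlink bound. In the uplink it gives

$$T\lesssim T_1+\min(\ell,\Lambda).$$

That suffices if $\Lambda=O(\Phi(\ell))$. It also suffices if $s\ell^{1-\alpha/2}=\Omega(1)$, since then $T_1=\Theta(\ell)$. In the remaining case there is a $\delta>0$ such that, for large $n$,

$$s\ell^{2-\alpha/2}\le\Phi(\ell)\le n^{-\delta}\Lambda. \tag{10}$$

Since $\ell=O(N)$, this implies $\alpha<4$. It remains to show that $T\lesssim T_*:=\sqrt{\Lambda\Phi(\ell)}$.

**Step 5: a random cut.** Take the core with $K=\ell$, and lay a square grid of side $\sqrt\ell$ over the plane. Assign each clump outside $S$ to a square that it meets. The nodes assigned to one square form a *block*. A block has $\lesssim\ell$ nodes.

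For a nonempty block $B$, let $\Delta_B$ be $\min_{x\in B}D(x)$ rounded up to a number of the form $2^jr$. Then $\sqrt\ell\lesssim\Delta_B\lesssim\sqrt N$, and $\Delta_B/2\le D(x)\lesssim\Delta_B$ for all $x\in B$. The number of blocks with $\Delta_B=\Delta$ is $\lesssim m\Delta^2/\ell$. Put

$$p(\Delta)=\frac{s\ell\Delta^{2-\alpha}}{T_*},\qquad p_B=p(\Delta_B).$$

By (10), $p(\Delta)\lesssim\Phi(\ell)/T_*\le n^{-\delta/2}$. Since $\alpha<4$, also $s\Delta^{4-\alpha}\lesssim\Lambda$. These two bounds give

$$p(\Delta)\Lambda\lesssim T_*,\qquad p(\Delta)\frac{\Delta^2}{\ell}\Phi(\ell)\lesssim T_*. \tag{11}$$

Select each block independently with probability $p_B$, and let $\xi_B$ be the indicator of its selection. The receiving side consists of $S$ and the selected blocks. The expected rate across this cut is at least $(1-o(1))mT/2$. We show that the expected total charge is $\lesssim mT_*$.

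Signals sent by the core, and signals within one selected block, go into $\mathbf f$. The short links into the core are charged $\lesssim m\Phi(\ell)\le mT_*$, by (7). Two kinds of links remain.

*Long links into the core.* Let $\mathbf G_B$ be the matrix of the long links from $B$ to $S$. Consider such a link from $x\in B$ to an antenna at $y$, and let $o$ be the BS nearest to $y$. Since $|x-y|>r\ge1/L$,

$$|x-o|\le|x-y|+r+1\le(L+2)|x-y|.$$

Each BS accounts for $\lesssim\ell$ core antennas. The BSs lie on a lattice and $\alpha>2$, so $\sum_o|x-o|^{-\alpha}=O(D(x)^{-\alpha})$. Thus every row and column of $\mathbf G_B$ has squared norm $\lesssim\ell\Delta_B^{-\alpha}$. Lemma 2(a) gives $\|\mathbf G_B\|^2\lesssim\ell\Delta_B^{-\alpha}$.

Now write

$$\sum_B\mathbf G_B\mathbf x_B=\sum_B\frac{\xi_B}{p_B}\mathbf G_B\mathbf x_B+\sum_B\Big(1-\frac{\xi_B}{p_B}\Big)\mathbf G_B\mathbf x_B.$$

The first sum on the right depends only on inputs of the receiving side, so it goes into $\mathbf f$. In the second, the coefficients have mean zero and are independent of one another and of the inputs. The cross terms therefore vanish on average, however the inputs are correlated. The expected power of the second sum is

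$$\sum_B\Big(\frac1{p_B}-1\Big)\mathbb E\|\mathbf G_B\mathbf x_B\|^2
\lesssim\sum_B\frac{s\ell^2\Delta_B^{-\alpha}}{p_B}
=T_*\sum_B\frac{\ell}{\Delta_B^2}\lesssim mT_*.$$

*Links into selected blocks.* Fix $\Delta$ and $d$. Consider all links of class $d$ that enter a block with $\Delta_B=\Delta$ from a different block. This family does not depend on the selection. Only the rows of selected blocks appear in $\mathbf y$. Averaging therefore multiplies both its number of receivers and its received power by $p(\Delta)$.

If $d\le\sqrt\ell$, both ends of each link are within distance $d+1$ of a grid line and within distance $\lesssim\Delta$ of a BS. There are $\lesssim m(\Delta^2/\ell)d\sqrt\ell$ such nodes. By (2), (6) and (11), the expected charge is

$$\lesssim p(\Delta)\,m\frac{\Delta^2}{\ell}\,d\sqrt\ell\min(1,sd^{2-\alpha})\lesssim mT_*.$$

If $d>\sqrt\ell$, the family has $\lesssim m(\Delta^2+\min(d^2,N))$ transmitters. By (6), (10) and (11), its expected received power is

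$$\lesssim p(\Delta)\,ms\big(\Delta^2+\min(d^2,N)\big)d^{2-\alpha}
\le p(\Delta)\,m\Big(\frac{\Delta^2}{\ell}\Phi(\ell)+\Lambda\Big)\lesssim mT_*.$$

Summing over the $O(\log^2n)$ families gives $T\lesssim T_*$. ∎

## IV. Protocol Models

Both protocols keep traffic within its sector and treat other sectors as noise. All devices are half duplex. A BS only transmits in the downlink and only receives in the uplink. We assume here that $\beta<1$. For $\beta=1$ both protocols are replaced by direct transmission.

### A. Infrastructure Cooperative Multi-Hop (ICM)

Choose $K\in[1,\ell]$ and a tile side $t=\Theta(\max(\sqrt K,\log n))$ with $\log n\le t\le r_c/2$. In each sector, take the tile of side $2t$ at the BS corner. Its quarter opposite the BS is the *access tile*. All users in it are at distance $\Theta(t)$ from the BS.

The BS exchanges the traffic of the sector with the access tile by zero-forcing. Between the access tile and the rest of the sector, the bits pass through the corner tiles of sides $2t,4t,\dots,r_c$. At each stage they are shared evenly among the users of the current tile. These transfers use multi-hop between cooperating clusters.

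A larger $K$ eases the transport through the sector but lengthens the link to the BS. This is the trade-off in (4).

### B. Infrastructure Distributed Beamforming (IDB)

This protocol is for the uplink. Put $M=\max(1,T_2/\Phi(\ell))$. Divide the quarter of each sector opposite the BS into $\Theta(M)$ tiles, called *groups*. Divide each group into tiles of area $\Theta(\max(\ell,\log^2n))$ and side at least $\log n$, called *clusters*. There are four phases.

1. *Gathering.* The bits of the sector are shared evenly among the groups.
2. *Replication.* Every cluster obtains a copy of all the bits of its group, spread over its users.
3. *Precoding.* Each cluster computes and distributes the symbols that its own users must send for the whole group to zero-force towards the BS array.
4. *Transmission.* The groups transmit to the BS in turn.

Replication keeps the exchange of precoded symbols within distance about $\sqrt\ell$, while the beamforming gain is that of a whole group.

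## V. Capacity Scaling and Rate Scaling of Protocols

### A. Rates of ICM and IDB

**Theorem 2.** *W.h.p., ICM achieves cell throughput $\gtrsim T_{\rm DL}$ in the downlink and $\gtrsim T_1$ in the uplink.*

*Proof.* Appendices A and B. ∎

**Theorem 3.** *W.h.p., IDB achieves uplink cell throughput $\gtrsim T_2$.*

*Proof.* Appendices A and C. ∎

### B. The Two Protocols Achieve Capacity in All Regimes

**Theorem 4.** *Let $\alpha>2$, $\psi\ge0$, $\nu,\beta\in[0,1]$ and $0\le\gamma\le1-\beta$. Put $\sigma=(1-\nu)\alpha/2-\psi$. With or without BS cooperation, relays or full-duplex operation, w.h.p.*

$$C_{\rm DL}(n)=n^{\beta-1+\psi+\tau_{\rm DL}+o(1)},\qquad C_{\rm UL}(n)=n^{\beta-1+\psi+\tau_{\rm UL}+o(1)}.$$

*For $2<\alpha\le3$,*

$$\tau_{\rm DL}=\min\Big\{\gamma,\ \frac{2(\sigma+\gamma)}{\alpha+2},\ \sigma+\Big(1-\frac\alpha4\Big)\gamma\Big\},$$

$$\tau_{\rm UL}=\min\Big\{\gamma,\ \sigma+\Big(1-\frac\alpha4\Big)(1-\beta+\gamma)\Big\}.$$

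*For $\alpha\ge3$, with $\bar\sigma=\min\big(\sigma,\frac{\sigma}{\alpha-2}\big)$ and $\lambda=\sigma+(2-\frac\alpha2)(1-\beta)$,*

$$\tau_{\rm DL}=\min\Big\{\gamma,\ \frac{2(\sigma+\gamma)}{\alpha+2},\ \frac{\gamma+\sigma+\alpha\bar\sigma}{\alpha+1}\Big\},$$

$$\tau_{\rm UL}=\min\Big\{\gamma,\ \max\Big[\frac{\gamma+\sigma+(\alpha-2)\bar\sigma}{\alpha-1},\ \min\Big(\lambda,\ \frac{\lambda+\bar\sigma}2+\frac\gamma4\Big)\Big]\Big\}.$$

*Proof.* By Theorems 1–3, it remains to compute the exponents in (4). Maximizing in (2) shows that $\Phi(n^\kappa)$ has exponent $\min(\kappa,\phi(\kappa))$, where

$$\phi(\kappa)=\begin{cases}\sigma+(2-\alpha/2)\kappa,&\alpha\le3,\\ \bar\sigma+\kappa/2,&\alpha\ge3.\end{cases}$$

By Step 4, each maximum in (4) has as its exponent the least of three numbers. These are $\gamma$ and the heights at which the exponent of $g(n^\kappa)$ meets the increasing lines $\kappa$ and $\phi(\kappa)$.

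In the downlink, $g$ has exponent $\sigma+\gamma-\alpha\kappa/2$. The two intersections give the stated formulas.

For $T_1$, $g$ has exponent $\sigma+\gamma-(\alpha/2-1)\kappa$. It meets $\phi$ at height $\sigma+(2-\alpha/2)\gamma$ if $\alpha\le3$, and at height

$$\frac{\gamma+\sigma+(\alpha-2)\bar\sigma}{\alpha-1}\le\frac{\gamma+2\sigma}{\alpha-1}$$

if $\alpha\ge3$. It meets the line $\kappa$ at height $2(\sigma+\gamma)/\alpha$. This last number can be dropped from the minimum. It is a convex combination of $\gamma$ and $\sigma+(2-\alpha/2)\gamma$, and also of $\gamma$ and $(\gamma+2\sigma)/(\alpha-1)$.

Finally, $\Lambda$ has exponent $\lambda$, so $T_2$ has exponent $\min\{\gamma,\lambda,(\lambda+\phi(\gamma))/2\}$. For $\alpha\le3$ we have $\lambda\ge\phi(\gamma)$, so this equals $\min\{\gamma,(\lambda+\phi(\gamma))/2\}$ and is at least the exponent of $T_1$. Taking the larger of the two exponents gives $\tau_{\rm UL}$ in both cases. ∎

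## VI. Discussion and Observations

### A. The earlier downlink formula holds only in part of the range

In our notation, (1) asserts a cell throughput of $\ell\min(1,s)$. This agrees with $T_{\rm DL}$ if $\gamma=0$. It also agrees if $\sigma\ge\alpha\gamma/2$, as the choice $K=\ell$ shows. In every other case it fails, and the failure does not depend on our choice of random phases.

**Proposition 1.** *Consider the downlink of [1], in which BSs neither cooperate nor receive. Let $\gamma>0$ and $\sigma<\alpha\gamma/2$. W.h.p. over the positions, for every choice of phases, any achievable cell throughput satisfies*

$$T\lesssim\begin{cases}(s\ell)^{2/(\alpha+2)},&\sigma\ge0,\\ s\,\ell^{4/(\alpha+2)},&\sigma<0.\end{cases}$$

*Both bounds are smaller than $\ell\min(1,s)$ by a positive power of $n$.*

*Proof.* Fix one BS, and let $\mathbf G$ be its channel to the nodes farther away than $r=\sqrt K/L$. For all phases, Lemma 1(a) gives $\|\mathbf G\|_F^2\lesssim\ell K^{1-\alpha/2}$.

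If $\sigma\ge0$, cut off this BS alone, and let $\mathbf Q$ be its input covariance. As in (5), the nodes within distance $r$ contribute $\lesssim K$. Apply $\log(1+x^2)\le x$ to the singular values of $\mathbf G\mathbf Q^{1/2}$. The other nodes then contribute at most

$$\log\det(\mathbf I+\mathbf G\mathbf Q\mathbf G^*)\le\|\mathbf G\|_F\|\mathbf Q^{1/2}\|_F\lesssim\sqrt{s\ell K^{1-\alpha/2}}.$$

Take $K=(s\ell)^{2/(\alpha+2)}$.

If $\sigma<0$, take $K=\ell^{2/(\alpha+2)}$ and cut off the clumps that come within distance $r$ of this BS. They contain $\lesssim K$ nodes, so $\Theta(N)$ users of the cell remain outside. The channel from these nodes across the cut has squared Frobenius norm $\lesssim K$, and their total power is $\lesssim sK$. Charging by power gives

$$T\lesssim sK^2+s\ell K^{1-\alpha/2}=2s\ell^{4/(\alpha+2)}.\qquad\blacksquare$$

The discrepancy arises in the first hop of the multi-hop protocol of [1]. Its analysis places all $\ell$ simultaneously served users at nearest-neighbor distance from the BS. A disc that holds $\ell$ users has a radius about $\sqrt\ell$ times larger.

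### B. Uplink and downlink have different critical bandwidths

The downlink attains all $\ell$ degrees of freedom per cell, up to $n^{o(1)}$, exactly when $\psi\le(1-\nu-\gamma)\alpha/2$. For $\alpha\le3$, the uplink does so exactly when

$$\psi\le(1-\nu)\frac\alpha2+\Big(1-\frac\alpha4\Big)(1-\beta)-\frac{\alpha\gamma}4.$$

The uplink can use more bandwidth because the users pool their power. For $\gamma=0$, $\alpha<4$ and large $\psi$, its capacity exceeds the multi-hop rate of [1] by the factor $N^{1-\alpha/4}$, up to $n^{o(1)}$. For $\gamma=0$ and $\alpha\ge4$, multi-hop has the optimal exponent in both directions.

### C. Full rank alone does not determine capacity

Suppose that every phase on a BS link is chosen generically within $n^{-c}$ of zero, where $c$ is a large constant. The matrices have full rank. However, the channel of each BS has rank one up to a perturbation of negligible power, so (5) gives $T\lesssim1$ in both directions. For $\gamma>0$ and $\sigma\ge\alpha\gamma/2$, typical phases give $T\gtrsim\ell$. Hence no single formula covers all full-rank channels.

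## VII. Conclusions

We have determined the downlink and uplink capacity exponents of the cellular model of [1] for typical phases and all parameter values. The downlink is governed by a balance between the power that an array delivers to nearby users and the rate at which those users can pass data on. The uplink is governed by the better of a similar balance and of distributed beamforming. Cooperation among BSs improves neither exponent. The results are tight up to factors $n^{o(1)}$, and the protocols rely on channel knowledge at the transmitters.

## Appendix A: Array Links and Cooperative Transport

For fixed $n$ we process many batches of data, and measure bits, time and energy per batch. This permits long codes, fractional numbers of bits, and pipelining of successive hops.

A procedure has *cost* $c$ if it takes at most $c$ channel uses and each device spends energy at most $sc$. Costs add when procedures are run in sequence. Suppose that delivering $T$ bits per sector, shared equally among its users, has cost $\lesssim1$. Padding with silence then meets the power constraints and gives cell throughput $\gtrsim T$.

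An *array link* of length $d$ joins a *wide end* of $\mu$ antennas to a *narrow end* of $J\le\max(1,\mu/L)$ antennas. All distances between the two ends are $\Theta(d)$.

**Lemma 3.** *Consider array links with a common length $d$ and with values of $\mu$ that agree up to a constant factor. Suppose that either all narrow ends transmit or all wide ends transmit, and that each wide end processes its signals jointly. Suppose also that each link is within distance $d$ of at most $q$ others.*

*Then the links can be split into $q+1$ sets, in each of which all links simultaneously carry $J$ streams of $\gtrsim1$ bit per channel use each. The power per transmit antenna is $O(d^\alpha/\mu)$ if the narrow ends transmit, and $O(Jd^\alpha/\mu^2)$ if the wide ends transmit. This remains true if each symbol sent or received at a wide end is quantized to $O(\log n)$ bits.*

*Proof.* Color the links greedily, so that links $i\ne j$ of one color are at distance $\delta_{ij}>d$. Each link has diameter $O(d)$ and $\alpha>2$, so packing gives $\sum_{j\ne i}\delta_{ij}^{-\alpha}=O(d^{-\alpha})$. By Lemma 2(a), the channel from link $j$ to link $i$ has squared norm $\lesssim\mu\delta_{ij}^{-\alpha}$.

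Put $a=d^\alpha/\mu$. By Lemma 2(b), the pseudoinverse of the channel $\mathbf H_i$ of link $i$ satisfies $\|\mathbf H_i^+\|^2=O(a)$. Use independent Gaussian codebooks, with stream symbols $\mathbf w_i\sim\mathcal{CN}(0,\mathbf I)$.

- If the narrow end transmits, it sends $\sqrt a\,\mathbf w_i$. The receiver applies $\mathbf H_i^+/\sqrt a$, which has norm $O(1)$.
- If the wide end transmits, it sends $\mathbf H_i^+\mathbf w_i$. Each row of $\mathbf H_i^+=\mathbf H_i^*(\mathbf H_i\mathbf H_i^*)^{-1}$ has squared norm $O(Jd^{-\alpha}a^2)$. This is the stated power.

In both cases the transmit covariance has norm $O(a)$. So the interference covariance at link $i$ has norm $\lesssim a\mu\sum_j\delta_{ij}^{-\alpha}\lesssim1$. Each stream symbol $w$ is therefore recovered with independent additive noise of variance at most some $V\lesssim1$. A link that falls silent only lowers this variance.

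The symbols to be quantized are Gaussian with polynomially bounded variance, and all matrices have polynomially bounded norm. Hence $O(\log n)$ bits per symbol, rounding towards zero, suffice to change each estimate $\hat w$ by at most $1/n$ in root mean square. Estimating $w$ by $\hat w/(1+V)$ gives

$$I(w;\hat w)\ge-2\log\Big(\sqrt{V/(1+V)}+1/n\Big)\gtrsim1.$$

Random coding achieves this rate. ∎

For the next two lemmas let $\beta<1$. A *traffic* is a set of demands, each between two users of the same sector. All sectors are served together. A traffic has *load* $b$ if every user sends and receives at most $b$ bits. It has *range* $d$ if every demand spans a distance at most $d$.

**Lemma 4.** *A traffic of load $1$ and range $d\ge1$ can be delivered in time $\lesssim1$ with energy $\lesssim d^{\alpha-2}$ per user.*

*Proof.* We may assume $d\le2r_c$.

If $d\le100\log n$, use direct transmission at unit power. Each source–destination pair is within distance $1$ of $\lesssim1$ other pairs. So $\lesssim1$ colors suffice to keep simultaneous pairs at least distance $1$ apart. The interference power is then $O(1)$ and the signal power is $\gtrsim1$, which proves the claim.

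Otherwise fix $\epsilon>0$ and put $d'=\max(100\log n,\,dn^{-\epsilon})$. Demands that span at most $d'$ are served recursively. For the others, use tiles of side $t\in(d'/20,d'/10]$. Let $f(B,B')$ be their total from tile $B$ to tile $B'$. Its row and column sums are $O(t^2)$. Tiles have diameter at most $d'/5$, so all distances between $B$ and $B'$ are comparable whenever $f(B,B')>0$. Proceed in four steps.

1. Spread the $f(B,B')$ bits evenly over the users of $B$. Over all pairs of tiles, this is a traffic of load $O(1)$ and range $d'$.
2. Split $B$ into $\lesssim1$ teams, each small enough to be the narrow end of an array link to $B'$. Each team transmits for $\lesssim f(B,B')/t^2$ channel uses, in separately coded segments of equal length, one for each user of $B'$. Sort the links into $O(\log n)$ dyadic lengths and apply Lemma 3 with $q\lesssim(d/t)^4\lesssim n^{4\epsilon}$. This takes time $\lesssim n^{4\epsilon}$. Each user sends and records $\lesssim1$ symbols in total, and spends energy $\lesssim d^\alpha/t^2\lesssim n^{2\epsilon}d^{\alpha-2}$.
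3. The $i$th user of $B'$ collects the quantized observations of all the $i$th segments. This is a traffic of load $\lesssim1$ and range $d'$. That user then performs the joint processing of Lemma 3 and decodes.
4. The decoded bits are sent to their destinations. This is a traffic of load $O(1)$ and range $d'$.

The time $\vartheta$ and energy $\mathcal E$ thus satisfy

$$\vartheta(d)\lesssim\vartheta(d')+n^{4\epsilon},\qquad \mathcal E(d)\lesssim\mathcal E(d')+n^{2\epsilon}d^{\alpha-2}.$$

The recursion has depth at most $1+1/\epsilon$. Therefore $\vartheta(d)\lesssim n^{4\epsilon}$ and $\mathcal E(d)\lesssim n^{2\epsilon}d^{\alpha-2}$. Letting $\epsilon$ tend to zero sufficiently slowly proves the lemma. ∎

**Lemma 5.** *For $1\le K=O(N)$, a traffic of load $b$ and range $O(\sqrt K)$ has cost $\lesssim bK/\Phi(K)$.*

*Proof.* Let $d$ attain the maximum in (2). Use tiles of side $t=\Theta(\max(d,\log n))$, with $t\ge\log n$. They form a grid in each sector. Route each demand along the row of its source and then along the column of its destination. Spread it evenly over the users of each tile visited.

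A bit that visits a tile has its source in the same row, or its destination in the same column, within distance $O(\sqrt K+t)$. So each tile carries $\lesssim bd\sqrt K$ bits. After pipelining, all hops together form a traffic of range $O(t)$ and load $\lesssim b\sqrt K/d$. By Lemma 4 its cost is

$$\lesssim\frac{b\sqrt K}{d}\max\Big(1,\frac{d^{\alpha-2}}s\Big)=\frac{bK}{\Phi(K)}.\qquad\blacksquare$$

## Appendix B: Proof of Theorem 2

If $\beta=1$, then $N$ and $\ell$ are $\Theta(1)$, and $T_{\rm DL}$, $T_1$ and $T_2$ are all $\Theta(\min(1,s))$. Each cell has $\lesssim1$ users, all within distance $O(1)$ of its BS. Direct transmission, scheduled as in the first case of Lemma 4, delivers one bit per user in either direction at cost $\lesssim\max(1,1/s)$. This proves Theorems 2 and 3 for $\beta=1$.

Now let $\beta<1$, and consider $T$ bits per sector. Each redistribution in ICM has load $O(T/K')$ and range $O(\sqrt{K'})$, where $K'=\Omega(K)$ is the area of the larger tile involved. This includes the step in which the users receive or hand over their own bits. There are $O(\log n)$ steps. By Lemma 5 and (3), their total cost is $\lesssim T/\Phi(K)$.

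Since $K\le\ell$, the access tile can be split into $\lesssim1$ teams of at most $\max(1,\ell/L)$ users. Each team forms an array link of length $t$ whose wide end is the BS. Serve one team per sector at a time, so that Lemma 3 applies with $q=O(1)$.

Each access user has $\lesssim T/K$ bits, so the time needed is $\lesssim T/K\le T/\Phi(K)$. The energy per bit is $\lesssim K^{\alpha/2}/\ell$ in either direction. In the downlink the BS supplies the energy for all $T$ bits. In the uplink each access user supplies it only for its own share. The total costs are therefore

$$\lesssim\frac T{\Phi(K)}+\frac{T}{s\ell K^{-\alpha/2}}\quad\text{(downlink)},\qquad
\lesssim\frac T{\Phi(K)}+\frac{T}{s\ell K^{1-\alpha/2}}\quad\text{(uplink)}.$$

With the maximizing $K$ in (4), these are $\lesssim1$ for $T=T_{\rm DL}$ and $T=T_1$ respectively. ∎

## Appendix C: Proof of Theorem 3

Let $\beta<1$ and $T=T_2$. The definitions of $T_2$ and $M$ give

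$$T\le\ell,\qquad T\le M\Phi(\ell),\qquad TM\le\Lambda. \tag{12}$$

We first check that the groups and clusters exist. If $\Phi(\ell)=\ell$, then $M=1$. Otherwise (3) gives $\Phi(\ell)\ge s\ell^{2-\alpha/2}$, and so

$$M^2\le\max\big(1,(N/\ell)^{2-\alpha/2}\big)=O(N/\ell).$$

In both cases a group has $\mu=\Theta(N/M)=\Omega(\sqrt{N\ell})$ users. This is $\Omega(\max(\ell,\log^2n))$, so clusters fit inside groups.

Each group is the wide end of an array link of length $\Theta(\sqrt N)$. Its narrow end consists of

$$J=\max\big(1,\min(\ell,\lfloor\mu/L\rfloor)\big)\gtrsim\ell$$

BS antennas. Each group is responsible for $b=\Theta(T/M)$ bits.

*Gathering.* Spreading the bits of each group evenly over its users is a traffic of load $O(T/N)$ and range $O(\sqrt N)$. Its cost is $\lesssim T/\Phi(N)\lesssim1$, because (3) gives $\Phi(N)\ge\min(N,\Lambda)$.

*Replication.* Order the clusters of a group along a path that runs back and forth through its rows. Pass every bit along this path in both directions, spreading it evenly within each cluster. A cluster sends and receives $O(b)$ bits.

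Let $k$ be the smallest cluster population. Split the bits of the group into $k$ equal parts, in the same way in every cluster. Within each cluster, move part $i$ to the $i$th user. After pipelining, all these transfers have load $\lesssim b/\ell$ and range $O(\max(\sqrt\ell,\log n))$. By Lemma 5 and (12), their cost is $\lesssim b/\Phi(\ell)\lesssim1$.

*Precoding.* All holders of part $i$ in a group use the same codebooks. They therefore obtain the same $J$ codewords, each of length $\lesssim b/(kJ)$. Let $\mathbf H$ be the channel from the group to its $J$ BS antennas. For each symbol vector $\mathbf w$, each holder computes the coordinates of $\mathbf H^+\mathbf w$ that belong to the users of its own cluster. It quantizes them and sends them to those users.

A holder serves $O(k)$ users, and a user receives from $k$ holders. The load is thus $\lesssim b/J\lesssim b/\ell$, with the same range as before. The cost is again $\lesssim b/\Phi(\ell)\lesssim1$.

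*Transmission.* Every user now holds the symbols that it must send in Lemma 3. Activate one group per sector at a time, so that $q=O(1)$. Each group transmits for $\lesssim b/J$ channel uses, so the total time is $\lesssim T/\ell\le1$. By (12), the energy per user is

$$\lesssim\frac bJ\cdot\frac{JN^{\alpha/2}}{(N/M)^2}\lesssim TMN^{\alpha/2-2}=s\,\frac{TM}{\Lambda}\le s.$$

All four phases have cost $\lesssim1$. ∎

## References

[1] F. Gómez-Cuba, E. Erkip, S. Rangan and F. J. González-Castaño, "Capacity scaling of cellular networks: Impact of bandwidth, infrastructure density and number of antennas," arXiv:1705.09373, 2017.

[2] P. Gupta and P. R. Kumar, "The capacity of wireless networks," *IEEE Trans. Inf. Theory*, vol. 46, 2000.

[3] A. Özgür, O. Lévêque and D. Tse, "Hierarchical cooperation achieves optimal capacity scaling in ad hoc networks," *IEEE Trans. Inf. Theory*, vol. 53, 2007; arXiv:cs/0611070.

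[4] A. Özgür, R. Johari, D. Tse and O. Lévêque, "Information-theoretic operating regimes of large wireless networks," *IEEE Trans. Inf. Theory*, vol. 56, 2010; arXiv:0804.3271.

[5] U. Niesen, P. Gupta and D. Shah, "On capacity scaling in arbitrary wireless networks," *IEEE Trans. Inf. Theory*, vol. 55, 2009; arXiv:0711.2745.

[6] U. Niesen, P. Gupta and D. Shah, "The balanced unicast and multicast capacity regions of large wireless networks," *IEEE Trans. Inf. Theory*, vol. 56, 2010; arXiv:0809.1344.

[7] W.-Y. Shin, S.-W. Jeon, N. Devroye, M. H. Vu, S.-Y. Chung, Y. H. Lee and V. Tarokh, "Improved capacity scaling in wireless networks with infrastructure," *IEEE Trans. Inf. Theory*, vol. 57, 2011; arXiv:0811.0726.

[8] H. El Gamal, "On the scaling laws of dense wireless sensor networks: The data gathering channel," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[9] R. Zheng and R. J. Barton, "Toward optimal data aggregation in random wireless sensor networks," in *Proc. IEEE INFOCOM*, 2007, pp. 249–257.

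[10] O. Simeone, O. Somekh, H. V. Poor and S. Shamai, "Downlink multicell processing with limited-backhaul capacity," *EURASIP J. Adv. Signal Process.*, 2009.

[11] U. Niesen and S. N. Diggavi, "The approximate capacity of the Gaussian $N$-relay diamond network," *IEEE Trans. Inf. Theory*, vol. 59, 2013; arXiv:1008.3813.

[12] D. G. Horvitz and D. J. Thompson, "A generalization of sampling without replacement from a finite universe," *J. Amer. Statist. Assoc.*, vol. 47, 1952.

[13] J. A. Tropp, "User-friendly tail bounds for sums of random matrices," *Found. Comput. Math.*, vol. 12, 2012.

[14] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.
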